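\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Log-concavity and determinants of unimodal ranks]{On the log-concavity of unimodal ranks and determinantal inequalities of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Jennings-Shaffer, and Mahlburg conjectured that the number of unimodal sequences of weight $n$ and rank $m$ is strictly log-concave in $m$ for $|m|\le n-23$. We prove this for all sufficiently large $n$. More generally, we find an asymptotic formula, uniform in $m$, for the Toeplitz determinants of every order $r$ formed from four unimodal ranks, from the rank and crank of partitions, and from related counts. It shows that these determinants are positive away from the ends of the range if and only if $r\in\{1,2,4\}$.
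\end{abstract}

\maketitle

\section{Introduction and statement of results}

A unimodal sequence of weight $n$ is a sequence of positive integers
\[
a_1\le\dots\le a_j\le\overline{c}\ge b_1\ge\dots\ge b_l
\]
with sum $n$ and a marked peak $\overline c$. Its rank is $l-j$. Write $u(m,n)$ for the number of such sequences of weight $n$ and rank $m$, and set $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. An identity of Ramanujan \cite[Entry 6.3.2]{AB} expresses the generating function $U(\zeta;q):=\sum_{m,n}u(m,n)\zeta^mq^n$ through partial theta functions:
\begin{equation}\label{Ram}
U(\zeta;q)=\frac{\sum_{n\ge0}(-1)^n\zeta^{2n+1}q^{\frac{n(n+1)}2}}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}+(1-\zeta)\sum_{n\ge0}(-1)^n\zeta^{3n}q^{\frac{n(3n+1)}2}\left(1-\zeta^2q^{2n+1}\right).
\end{equation}
Kim and Lovejoy \cite{KL1,KL2} studied $u(m,n)$ and three relatives $w(m,n)$, $v(m,n)$, and $\nu(m,n)$, and conjectured that they decrease in $m\ge0$. Bringmann and Kim \cite{BK} proved this for fixed ranks and large $n$. Bringmann, Jennings-Shaffer, and Mahlburg \cite{BJM} then found a logistic limit law for the rank and proposed the stronger inequality
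\begin{equation}\label{conj}
u(m,n)^2>u(m-1,n)\,u(m+1,n)\qquad(n\ge37,\ |m|\le n-23)
\end{equation}
(see \cite[Conjecture 4.1]{BJM}). They deduced it from \cite{BK} for fixed $m$ and large $n$. A typical rank has size $\sqrt n$, however, and \eqref{conj} concerns ranks almost as large as $n$.

For Dyson's rank and the Andrews--Garvan crank of partitions, the analogue of \eqref{conj} was proved for large $n$ by Zhou \cite{Zh}, and recently for all $n$ by Mao, Shi, and Zhu \cite{MSZ} (see also \cite{MS}). Zhou suggested that his method might also apply to \eqref{conj}, but as far as we know this case has remained open. Our first result proves it with at most finitely many exceptions.

\begin{theorem}\label{thmU}
For all sufficiently large $n$, the inequality \eqref{conj} holds for every $m$ with $|m|\le n-23$. It fails for $|m|=n-22$ whenever $n\ge44$.
\end{theorem}

Log-concavity of an array $a(m,n)$ in $m$ is the case $r=2$ of the positivity of
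\[
D_r(m,n):=\det\big(a(m+j-l,n)\big)_{1\le j,l\le r}.
\]
The logistic density is totally positive, so one might expect every $D_r$ to be positive away from the ends of the range. We determine exactly when this is true. The answer is the same for the four unimodal ranks, for the partition rank, crank, and spt-crank counts $N(m,n)$, $M(m,n)$, and $N_S(m,n)$, and for the even Betti numbers $B(m,n)$ of the Hilbert schemes of points on a surface with $b_1=0$. (These arrays are defined in Section 2.)

\begin{theorem}\label{thmSign}
Let $a\in\{u,w,v,\nu,N,M,N_S,B\}$ and $r\in\N$.
\begin{enumerate}
\item[(i)] If $r\in\{1,2,4\}$, then there is a constant $k_0$ such that $D_r(m,n)>0$ whenever $|m|\le n-k_0$. In particular, $a(m,n)$ is strictly log-concave in $m$ in such a range.
\item[(ii)] If $r\notin\{1,2,4\}$, then for every sufficiently large $n$ there are $\gg\sqrt n$ integers $m\asymp\sqrt n\log n$ with $D_r(m,n)<0$.
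\end{enumerate}
\end{theorem}

Both parts come from a single asymptotic formula. Let $h:=2$ for $\nu$ and $h:=1$ otherwise, and put $e_j:=1+h(j-1)$. Let $\lambda$ be $\frac{\pi^2}3$ for $u,w,v$, $\frac{\pi^2}4$ for $\nu$, $\frac{\pi^2}6$ for $N,M,N_S$, and $\frac{\chi\pi^2}6$ for $B$, where $\chi$ is the Euler number of the surface. For a partition $\mu=(\mu_1,\mu_2,\dots)$ with conjugate $\mu'$, set $b(\mu):=\sum_j(j-1)\mu_j$, so that $b(\mu')=\sum_j\binom{\mu_j}2$. Finally, define the non-zero integer
\begin{equation}\label{Cmu}
C_\mu:=\prod_{j}\Bigg(\left((-1)^{j-1}j^{2-h}\right)^{\mu_j}e_j^{\mu_j(\mu_j-1)}\prod_{0\le d<\mu_j}d!\Bigg)\prod_{j<l}\left(-(e_l-e_j)^2\right)^{\mu_j\mu_l}.
\end{equation}

\begin{theorem}\label{thmAs}
Let $a$ and $r$ be as in Theorem \ref{thmSign}, and put
\begin{equation}\label{param}
\beta:=\sqrt{\frac{\lambda}{n-|m|}},\qquad \eps:=\frac{\beta}{2\lambda},\qquad t:=e^{-h|m|\beta}.
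\end{equation}
Then, uniformly in $m$ as $n-|m|\to\infty$,
\begin{equation}\label{main}
\frac{D_r(m,n)}{a(m,n)^r}=\left(\frac{\beta}{1+t}\right)^{r(r-1)}\sum_{\mu\vdash r}\big(C_\mu+o(1)\big)\,\eps^{b(\mu')}\,t^{b(\mu)}.
\end{equation}
\end{theorem}

\begin{remarks}
(i) For $h=1$ and $r=2,3,4$, the polynomials $\sum_\mu C_\mu\eps^{b(\mu')}t^{b(\mu)}$ are
\[
\eps+2t,\qquad 2\eps^3-2\eps t+24t^3,\qquad 12\eps^6+4\eps^3t+16\eps^2t^2+96\eps t^3+3456t^6.
\]
The limit law sees only the last term of each. For $a=u$ and fixed $\delta>0$, the term $-2\eps t$ makes $D_3$ negative for large $n$ when $\frac14+\delta\le\frac{\pi|m|}{\sqrt{3n}\log n}\le1-\delta$.

(ii) We have $D_2(m,n)^2-D_2(m-1,n)D_2(m+1,n)=a(m,n)D_3(m,n)$. Hence log-concavity cannot be iterated for any of these arrays, including the partition rank and crank.

(iii) Since $a(m,n)=a(-m,n)$, Theorem \ref{thmSign} (i) gives $a(0,n)>a(1,n)>\dots>a(n-k_0,n)$. This contains the main theorem of \cite{BK}.

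(iv) For $r=2$ and $a\in\{N,M\}$, formula \eqref{main} is due to Zhou \cite{Zh}. Uniform asymptotics for $N(m,n)$ and $M(m,n)$ themselves are in \cite{BD,DM,LZ}.

(v) We do not compute the lower bound for $n$ in Theorem \ref{thmU}. Thus \eqref{conj} remains open for finitely many $n$.
\end{remarks}

We use Wright's Circle Method \cite{Wr} in two variables, as in \cite{BD,BK}. The difficulty is that $D_r$ is much smaller than the products in its expansion, by an amount that depends on $m$. We therefore do not expand the entries. We write them as moments of one complex measure and apply Heine's formula, which makes the cancellation explicit. After this, only the leading behavior of the generating function is needed. The partition $\mu$ records how the $r$ variables of integration are distributed among its poles. The constant $23$ requires a separate argument with explicit estimates.

Section 2 lists the generating functions, and Section 3 contains the estimates and integrals that we need. In Section 4, we describe the generating functions near and away from $\zeta=q=1$. Theorem \ref{thmAs} is proved in Section 5, for a general class of arrays. Theorems \ref{thmSign} and \ref{thmU} are proved in Sections 6 and 7.

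\section{Generating functions}

All of our generating functions can be written in terms of the Appell sums
\[
T_\ell(\zeta;q):=\sum_{n\in\Z}\frac{(-1)^nq^{\frac{n(\ell n+1)}2}}{1-\zeta q^n}\qquad(\ell\in\{1,3\}).
\]
We use the classical expansions (see \cite{AG,Ga})
\begin{equation}\label{pf}
\frac{(q)_\infty^2}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}=(1-\zeta)T_1(\zeta;q)=\sum_{m\in\Z}\zeta^m\sum_{j\ge1}(-1)^{j-1}q^{\frac{j(j-1)}2+j|m|}\left(1-q^j\right),
\end{equation}
the second of which holds for $|q|<|\zeta|<|q|^{-1}$.

\subsection{Unimodal ranks}
The functions $w$, $v$, and $\nu$ count unimodal sequences with a double peak, Durfee unimodal sequences, and odd-even unimodal sequences by rank and weight \cite{KL2}. The generating functions of $u,w,v,\nu$ are, respectively,
\begin{align*}
U&=\sum_{n\ge0}\frac{q^n}{(\zeta q)_n(\zeta^{-1}q)_n},&W&:=\sum_{n\ge0}\frac{q^{2n}}{(\zeta q)_n(\zeta^{-1}q)_n},\\
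V&:=\sum_{n\ge0}\frac{(q^{n+1})_nq^n}{(\zeta q)_n(\zeta^{-1}q)_n},&\mathcal V&:=\sum_{n\ge0}\frac{(-q)_{2n}q^{2n+1}}{(\zeta q;q^2)_{n+1}(\zeta^{-1}q;q^2)_{n+1}}.
\end{align*}
Combining \eqref{pf} with \eqref{Ram} and with \cite[Propositions 2.1, 3.1, 4.1]{KL2} (reproduced in \cite[Section 2]{BK}), we obtain
\begin{align}
F&=\frac{(1-\zeta)T_1(\zeta;q)}{(q)_\infty^2}\,\Theta_F+\Theta_F^*\qquad(F\in\{U,W,V\}),\label{dec1}\\
\left(1+\zeta^{-1}\right)\mathcal V&=\frac{T_1(\zeta q;q^2)}{(q)_\infty(q^2;q^2)_\infty}\,\Theta_{\mathcal V}+\Theta_{\mathcal V}^*,\label{dec2}
\end{align}
where, with $(\frac\cdot3)$ the Legendre symbol,
\begin{align*}
\Theta_U&:=\sum_{n\ge0}(-1)^n\zeta^{2n+1}q^{\frac{n(n+1)}2},&\Theta_W&:=\sum_{n\ge1}(-1)^{n-1}\zeta^{2n}q^{\frac{n(n-1)}2}(1-q^n),\\
\Theta_V&:=\sum_{n\ge1}\left(\frac n3\right)\zeta^nq^{\frac{n^2-1}3},&\Theta_{\mathcal V}&:=\sum_{n\ge0}(-1)^n\zeta^nq^{\frac{n(n+1)}2}.
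\end{align*}
Each $\Theta_F^*$ is a finite linear combination of powers of $\zeta$ and of series $\sum_{n\ge0}(\pm1)^n\zeta^{c_1n+c_2}q^{Q(n)}$, where $Q$ is quadratic with positive leading coefficient.

\subsection{Partition statistics and Hilbert schemes}
The generating functions of the rank counts $N(m,n)$, the crank counts $M(m,n)$, and the spt-crank counts $N_S(m,n)$ are, respectively \cite{AG,AGL,Ga},
\begin{equation}\label{dec3}
\frac{(1-\zeta)T_3(\zeta;q)}{(q)_\infty},\qquad\frac{(1-\zeta)T_1(\zeta;q)}{(q)_\infty},\qquad\frac{T_3(\zeta;q)-T_1(\zeta;q)}{(1-\zeta^{-1})(q)_\infty}.
\end{equation}
The last function is holomorphic at $\zeta=1$, because the terms $\pm n$ of $T_3-T_1$ cancel there.

Fix a smooth complex projective surface with $b_1=0$ and Euler number $\chi$. Let $B(m,n)$ be the Betti number $b_{2n+2m}$ of its Hilbert scheme of $n$ points. By G\"ottsche's formula \cite{Go} and \eqref{pf}, the generating function of $B(m,n)$ is
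\begin{equation}\label{dec4}
(1-\zeta)T_1(\zeta;q)\,(q)_\infty^{-\chi}.
\end{equation}

\section{Preliminary estimates and integral evaluations}

Write $\zeta=e^s$ and $q=e^{-z}$, where $z=\beta+iy$ and $\beta\to0^+$. For fixed $\sigma>0$, the \emph{major region} is given by
\[
|\Re s|\le\sigma\beta,\qquad|\Im s|\le\beta^{\frac23},\qquad|y|\le\beta^{\frac43}.
\]
We say that $f\sim g$ on the major region if, for every fixed $\sigma$, the quotient $f/g$ is holomorphic in $s$ there and tends to $1$ uniformly. The \emph{minor region} consists of the points with $-\frac\beta2\le\Re s\le\frac{3\beta}2$ and $|\Im s|,|y|\le\pi$ for which $|\Im s|\ge\beta^{2/3}$ or $|y|\ge\beta^{4/3}$. A bound containing $\beta^A$ is asserted for every fixed $A>0$. In this section and the next, $\delta$ denotes a positive constant. Define
\[
L_1(\xi):=\frac{\pi\xi}{\sin(\pi\xi)},\qquad L_2(\xi):=\frac{\pi}{2\cos\left(\frac{\pi\xi}2\right)}.
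\]
The poles of $L_h$ are the points $\pm e_j$, and
\begin{equation}\label{res}
-\operatorname*{Res}_{\xi=e_j}L_h(\xi)=(-1)^{j-1}j^{2-h}.
\end{equation}
On the major region we have $s^2/z\to0$ and $1/L_h(s/z)\ll\exp(O(\beta^{-1/3}))$.

\subsection{Products and Appell sums}

\begin{lemma}\label{prod}
For $|y|\le\beta^{4/3}$ we have $1/(q)_\infty\sim\sqrt{z/(2\pi)}\,e^{\frac{\pi^2}{6z}}$. Let $E(q)$ be $(q)_\infty^{-j}$ with $j\in\N$, or $(q)_\infty^{-1}(q^2;q^2)_\infty^{-1}$. Then $|E(q)|\le E(|q|)$, and $E(q)\ll\beta^AE(|q|)$ for $\beta^{4/3}\le|y|\le\pi$.
\end{lemma}

\begin{proof}
The first claim follows from the inversion formula for Dedekind's $\eta$-function. The series $\log E(q)-\frac q{1-q}$ has non-negative coefficients, so
\[
\log|E(q)|\le\log E(|q|)-|q|\left(\frac1{1-|q|}-\frac1{|1-q|}\right).
\]
For $\beta^{4/3}\le|y|\le\pi$, we have $|1-q|^2=(1-|q|)^2+4|q|\sin^2\frac y2\ge(1-|q|)^2(1+\delta\beta^{2/3})$. The subtracted term is then $\gg\beta^{-1/3}$.
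\end{proof}

\begin{lemma}\label{appell}
Let $|y|\le\beta^{4/3}$ and $|\Re s|\le\sigma\beta$. If $|\Im s|\le\frac13$, then
\begin{equation}\label{Tas}
T_\ell(\zeta;q)=-\frac{\pi e^{-\frac s2-\frac{\ell s^2}{2z}}}{z\sin\left(\frac{\pi s}z\right)}+O\left(e^{-\frac\delta\beta}\right),
\end{equation}
and the error is holomorphic in $s$. If $\frac12\beta^{2/3}\le|\Im s|\le\pi$, then $T_\ell(\zeta;q)\ll\beta^A$.
\end{lemma}

\begin{proof}
Put $d:=\frac23$ if $|\Im s|\le\frac13$, and $d:=\frac16$ if $\frac13<|\Im s|\le\pi$. We integrate
\[
\Phi(\xi):=\frac{\pi e^{-\frac{\ell\xi^2}{2z}}}{2z\sin\left(\frac{\pi\xi}z\right)\sinh\left(\frac{\xi-s}2\right)}
\]
around the strip bounded by the lines $\xi=pz\pm id$, $p\in\R$. The residues at $\xi\in z\Z$ add up to $e^{s/2}T_\ell(\zeta;q)$. If $d=\frac16$, there are no other poles in the strip. If $d=\frac23$, there is one more at $\xi=s$, with residue $\pi e^{-\ell s^2/(2z)}/(z\sin(\pi s/z))$.

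On the two lines, $|\sinh\frac{\xi-s}2|\gg\beta$. Indeed, $|\Re(\xi-s)|\ge\beta$ if $|p|\ge\sigma+1$, and otherwise $\Im(\xi-s)$ has distance at least $\frac17$ from $2\pi\Z$. Hence
\[
\Phi(\xi)\ll\beta^{-2}\exp\left(-\frac{\ell\beta p^2}2-\left(\pi d-\frac{\ell d^2}2\right)\Re\frac1z\right),
\]
and both integrals are $O(e^{-\delta/\beta})$. This proves \eqref{Tas}, as well as the last claim for $|\Im s|>\frac13$. For $\frac12\beta^{2/3}\le|\Im s|\le\frac13$, the main term in \eqref{Tas} is
\[
\ll\beta^{-1}\exp\left(-\left(\pi|\Im s|-\frac\ell2|\Im s|^2\right)\Re\frac1z\right)\ll\beta^A.\qedhere
\]
\end{proof}

\subsection{Partial theta functions}

\begin{lemma}\label{theta}
For $|\Re s|\le\sigma\beta$, all $\Theta_F$ and $\Theta_F^*$ are $O(\beta^{-1/2})$. On the major region,
\[
\Theta_U\sim\frac12,\qquad\Theta_W\sim\frac z4,\qquad\Theta_V\sim\frac13,\qquad\Theta_{\mathcal V}\sim\frac12.
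\]
\end{lemma}

\begin{proof}
The first claim follows by taking absolute values. If $f$ and its derivatives decay rapidly, then Euler--Maclaurin summation gives
\[
\sum_{n\ge0}(-1)^nf(n)=\frac{f(0)}2-\frac{f'(0)}4+O\left(\int_0^\infty|f'''|\right),\quad\sum_{n\ge1}\left(\frac n3\right)f(n)=\frac{f(0)}3+O\left(\int_0^\infty|f''|\right).
\]
Let $f(x)=e^{\alpha x-czx^2}$, with $c>0$ fixed, $\alpha\ll\beta^{2/3}$, and $\Re\alpha\ll\beta$. Then $f^{(j)}(x)\ll_j\beta^{j/2}e^{-c\beta x^2/2}$, which settles $\Theta_U$, $\Theta_V$, and $\Theta_{\mathcal V}$. Finally, $\Theta_W=-\sum_{n\ge0}(-1)^nf(n)$ with
\[
f(x)=xz\int_{-\frac12}^{\frac12}e^{(2s+\tau z)x-\frac{zx^2}2}d\tau.
\]
Here $f(0)=0$ and $f'(0)=z$, and the same derivative bounds give $\int_0^\infty|f'''|\ll\beta^{3/2}$.
\end{proof}

\subsection{Integral evaluations}
Let $\omega$ be a finite complex measure on $\C$ with compact support. The Heine--Andr\'eief identity, applied to two Vandermonde determinants, gives
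\begin{equation}\label{heine}
\det\left(\int e^{-(j-l)s}d\omega(s)\right)_{1\le j,l\le r}=\frac1{r!}\int\prod_{j<l}\big(2-2\cosh(s_j-s_l)\big)\prod_{j=1}^rd\omega(s_j).
\end{equation}
We also need the Gaussian integral (see \cite{Me})
\begin{equation}\label{gauss}
\frac1{r!}\int_{\R^r}\prod_{j<l}(\eta_j-\eta_l)^2\prod_{j=1}^re^{-\frac{\eta_j^2}2}\frac{d\eta_j}{\sqrt{2\pi}}=\prod_{0\le d<r}d!
\end{equation}
and its analogue for $L_h$. The latter is a classical Hankel determinant, and we include the short proof.

\begin{lemma}\label{hankel}
For $x\in\R$ and $\psi(x):=(2\cosh\frac{hx}2)^{-2}$, we have
\[
H_r(x):=\frac1{r!}\int_{\R^r}\prod_{j<l}(\theta_j-\theta_l)^2\prod_{j=1}^rL_h(i\theta_j)e^{-ix\theta_j}\frac{d\theta_j}{2\pi}=C_{(1^r)}\,\psi(x)^{\frac rh+\binom r2}.
\]
\end{lemma}

\begin{proof}
The case $r=1$ is a standard Fourier transform, and $H_0=1$. Heine's identity gives $H_r=(-1)^{\binom r2}\det(H_1^{(j+l)})_{0\le j,l<r}$. By the Desnanot--Jacobi identity, $H_{r+1}H_{r-1}=-H_r^2(\log H_r)''$. Now $-(\log\psi)''=2h^2\psi$, and $C_{(1^r)}=r!^{2-h}h^{r(r-1)}\prod_{d<r}d!^2$ satisfies
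\[
C_{(1^{r+1})}C_{(1^{r-1})}=2h^2\left(\frac rh+\binom r2\right)C_{(1^r)}^2.
\]
The claim follows by induction.
\end{proof}

\section{Asymptotic behavior of the generating functions}

Let $a(m,n)=a(-m,n)$ be real, and let $h\in\{1,2\}$. Assume that $F(\zeta;q)=\sum_{m\in\Z,\,n\ge0}a(m,n)\zeta^mq^n$ converges absolutely for $|q|<|\zeta|<|q|^{-1}$, and that $(\zeta q;q^h)_\infty(\zeta^{-1}q;q^h)_\infty F$ extends holomorphically to $\zeta\ne0$, $|q|<1$. We call $a$ \emph{admissible} if, in addition, there is a function $G(z)=\gamma z^\kappa e^{\lambda/z}$ with $\gamma,\lambda>0$ and $\kappa\in\R$ such that
\begin{align}
F(\zeta;q)&\sim G(z)L_h(s/z)&&\text{on the major region},\label{A1}\\
(1-\zeta q)F(\zeta;q)&\ll\beta^AG(\beta)&&\text{on the minor region}.\label{A2}
\end{align}

\begin{proposition}\label{adm}
The eight arrays of Theorem \ref{thmSign} are admissible, with $h$ and $\lambda$ as in the introduction and with the following values of $\gamma z^\kappa$.
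\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccc}
a&u&w&v&\nu&N,\,M&N_S&B\\\hline
\gamma z^\kappa&\frac z{4\pi}&\frac{z^2}{8\pi}&\frac z{6\pi}&\frac1{4\sqrt2\,\pi}&\left(\frac z{2\pi}\right)^{1/2}&(2\pi z)^{-1/2}&\left(\frac z{2\pi}\right)^{\chi/2}
\end{array}
\]
\end{proposition}

\begin{proof}
Symmetry, convergence, and continuation are clear from Section 2. By Lemma \ref{appell}, on the major region we have
\[
(1-\zeta)T_\ell(\zeta;q)\sim L_1\left(\frac sz\right),\qquad T_1\left(\zeta q;q^2\right)\sim\frac1zL_2\left(\frac sz\right),\qquad\frac{T_3(\zeta;q)-T_1(\zeta;q)}{1-\zeta^{-1}}\sim\frac1zL_1\left(\frac sz\right).
\]
For the second relation we applied the lemma with $(s-z,2z)$ in place of $(s,z)$. For the third, note that the difference of the two errors in \eqref{Tas} vanishes at $s=0$. By the maximum principle on $|s|\le\frac\beta2$, dividing it by $1-\zeta^{-1}$ costs a factor $O(\beta^{-1})$. Now \eqref{A1} follows from \eqref{dec1}--\eqref{dec4} and Lemmas \ref{prod} and \ref{theta}. The terms $\Theta_F^*$ do not matter, since $|G(z)L_h(s/z)|\ge e^{\lambda/(2\beta)}$ on the major region.

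For \eqref{A2}, put $\widetilde F:=(1+\zeta^{-1})F$ for $\nu$, $\widetilde F:=(1-\zeta^{-1})F$ for $N_S$, and $\widetilde F:=F$ otherwise. Let $T$ be whichever of $(1-\zeta)T_\ell(\zeta;q)$, $T_1(\zeta q;q^2)$, and $T_3-T_1$ occurs in $\widetilde F$. On the minor region,
\[
(1-\zeta q)\widetilde F\ll\beta^{-\frac12}\big(1+|(1-\zeta q)\,T\,E(q)|\big),
\]
where $E$ is as in Lemma \ref{prod} and $E(|q|)\ll\beta^{-1}G(\beta)$. If $|y|<\beta^{4/3}$, then $T\ll\beta^A$ by Lemma \ref{appell}. If $|y|\ge\beta^{4/3}$, then $E(q)\ll\beta^AE(|q|)$, and $(1-\zeta q)T\ll\beta^{-3/2}$ because every denominator that remains has modulus $\gg\beta$. So \eqref{A2} holds for $\widetilde F$.

It remains to divide by $1\pm\zeta^{-1}$. This factor has modulus $\gg\beta$ outside the disc of radius $\frac\beta2$ around its zero in the $s$-plane. If the center of that disc lies in the minor region, then so does its boundary (modulo $2\pi i$), and we apply the maximum principle to $(1-\zeta q)F$. Otherwise the disc does not meet the minor region.
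\end{proof}

\section{Wright's Circle Method for determinants}

Theorem \ref{thmAs} follows from Proposition \ref{adm} and the next result.

\begin{theorem}\label{general}
Let $a$ be admissible, let $r\in\N$, and define $\beta,\eps,t$ by \eqref{param}. Then, uniformly in $m$ as $n-|m|\to\infty$, formula \eqref{main} holds, and
\begin{equation}\label{first}
a(m,n)\sim\frac{P}{(1+t)^{2/h}},\qquad P:=\frac{\gamma\beta^{\kappa+\frac52}}{2\sqrt{\pi\lambda}}\,e^{\frac{2\lambda}\beta}.
\end{equation}
\end{theorem}

\begin{proof}
By symmetry we may take $m\ge0$. Put $k:=n-m=\lambda/\beta^2$, $x:=m\beta$, and
\[
\Sigma:=\sum_{\mu\vdash r}\eps^{b(\mu')}t^{b(\mu)}\ge\eps^{\binom r2}.
\]
The error allowed in the sum in \eqref{main} is $o(\Sigma)$. Passing to subsequences, we may assume that $x$ converges or that $x\to\infty$. For $|d|<r$, Cauchy's formula gives
\begin{equation}\label{cauchy}
a(m+d,n)=\frac1{2\pi}\int_{-\pi}^\pi e^{kz}\left(\frac1{2\pi i}\int_{-\pi i}^{\pi i}F\left(e^s;e^{-z}\right)e^{m(z-s)}e^{-ds}\,\mathrm{d}s\right)\mathrm{d}y.
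\end{equation}
For $|y|\le\beta^{4/3}$ we substitute $y=\beta\sqrt\eps\,\eta$. Since $\frac\lambda z+kz=\frac{2\lambda}\beta-\frac{\beta\eta^2}{2z}$, we get
\begin{equation}\label{saddle}
G(z)e^{kz}\frac{\mathrm{d}y}{2\pi}=\frac P\beta\,\phi(\eta)\,\mathrm{d}\eta,\qquad\phi(\eta):=\frac1{\sqrt{2\pi}}\left(\frac z\beta\right)^\kappa e^{-\frac{\beta\eta^2}{2z}}.
\end{equation}
The range of $\eta$ exhausts $\R$, and $\phi$ is $O(e^{-\eta^2/4})$ and tends pointwise to the standard Gaussian density. For $s=\beta(\sigma'+i\theta)$ in the major region, we have $s/z=(\sigma'+i\theta)(1+O(\beta^{1/3}))$. Therefore
\begin{equation}\label{decay}
L_h(s/z)\ll e^{-|\theta|}
\end{equation}
if $|\theta|\ge1$, and also for all $\theta$ if $\sigma'$ is fixed and not a pole of $L_h$.

\smallskip
\emph{Case 1: $x\to x_0<\infty$.} By \eqref{A2}, the minor region contributes $O(\beta^AP)$ to \eqref{cauchy}. With $s=i\beta\theta$ we thus have
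\[
\frac{a(m+d,n)}P=\iint e^{-ds}\,\frac{F(e^s;e^{-z})}{G(z)}\,e^{x(1+i\sqrt\eps\eta-i\theta)}\phi(\eta)\frac{\mathrm{d}\theta}{2\pi}\,\mathrm{d}\eta+O\left(\beta^A\right),
\]
where we integrate over the major region. We apply \eqref{heine}. Its kernel is a product of factors $2-2\cos(\beta(\theta_j-\theta_l))$, each bounded by and asymptotic to $\beta^2(\theta_j-\theta_l)^2$. By \eqref{A1}, \eqref{decay}, and dominated convergence,
\[
D_r(m,n)=P^r\beta^{r(r-1)}\big(e^{rx_0}H_r(x_0)+o(1)\big).
\]
We have $\psi(x)=t/(1+t)^2$. So Lemma \ref{hankel} gives \eqref{first} when $r=1$, and then shows that the left side of \eqref{main} is asymptotic to the term with $\mu=(1^r)$. All other terms of the sum contain a factor $\eps$, while $t$ stays away from $0$. This proves \eqref{main} in Case 1.

\smallskip
\emph{Case 2: $x\to\infty$.} Now $t\to0$. We move the inner integral in \eqref{cauchy} to $\Re s=\frac{3\beta}2$, crossing the pole at $\zeta=q^{-1}$. On the new line, $|e^{m(z-s)}|\le1$ and $|1-\zeta q|\gg\beta$. By \eqref{A2}, the residue for $|y|\ge\beta^{4/3}$ and the part of the new integral in the minor region contribute $O(\beta^AP)$.

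For $|y|\le\beta^{4/3}$, we move the remaining segment $|\Im s|\le\beta^{2/3}$ further, to $\Re s=\sigma\beta$ with $\sigma:=e_r+\frac h2$. The horizontal segments contribute $O(\beta^AP)$ by \eqref{A1} and \eqref{decay}. Altogether we have crossed the poles $s=e_1z,\dots,e_rz$. Using \eqref{res}, \eqref{A1}, and \eqref{saddle}, we obtain
\begin{equation}\label{moments}
\frac{a(m+d,n)}P=\int e^{-ds}\,\mathrm{d}(\omega_1+\dots+\omega_r+\omega_\infty)(s)+O\left(\beta^A\right),
\end{equation}
with measures that do not depend on $d$. For $1\le j\le r$, the measure $\omega_j$ is the image under $\eta\mapsto e_jz$ of
\begin{equation}\label{omega}
(1+o(1))\,(-1)^{j-1}j^{2-h}\,t^{j-1}\,e^{-ih(j-1)x\sqrt\eps\eta}\,\phi(\eta)\,\mathrm{d}\eta,
\end{equation}
where the $o(1)$ is uniform in $\eta$. The measure $\omega_\infty$ is the image under $(\eta,\theta)\mapsto\beta(\sigma+i\theta)$ of a measure with density $O(t^{r-1/2}e^{-\eta^2/4-|\theta|})$. In particular $a(m,n)\sim P$, which is \eqref{first}.

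The errors in \eqref{moments} change $D_r/P^r$ by $O(\beta^A)=o(\beta^{r(r-1)}\Sigma)$. We apply \eqref{heine} and expand. Consider the terms in which $\mu_j$ variables are integrated against $\omega_j$, where $\mu_1+\dots+\mu_r+\mu_\infty=r$. The factor $2-2\cosh(s-s')$ belonging to two of the variables equals
\[
\begin{cases}
(1+o(1))\,\beta^2\eps\,e_j^2(\eta-\eta')^2&\text{if both belong to }\omega_j,\ j\le r,\\
-(1+o(1))\,\beta^2(e_l-e_j)^2&\text{if they belong to }\omega_j\text{ and }\omega_l,\ j<l\le r,\\
O\left(\beta^2\left(1+\theta^2+\theta'^2\right)\right)&\text{otherwise},
\end{cases}
\]
where $\theta:=0$ for a variable that does not belong to $\omega_\infty$. These terms are therefore
\begin{equation}\label{bound}
\ll\beta^{r(r-1)}\,\eps^{\sum_{j\le r}\binom{\mu_j}2}\,t^{\sum_{j\le r}(j-1)\mu_j+\left(r-\frac12\right)\mu_\infty}.
\end{equation}
Let $\varrho\vdash r$ consist of the non-zero numbers among $\mu_1,\dots,\mu_r$ together with $\mu_\infty$ ones. The exponent of $\eps$ in \eqref{bound} is $b(\varrho')$. Sorting a sequence that is not weakly decreasing lowers $\sum(j-1)\mu_j$ by at least $1$, and each appended part $1$ adds at most $r-1$ to $b(\varrho)$. Hence the exponent of $t$ is at least $b(\varrho)+\frac12$, unless $\mu_\infty=0$ and $\mu=(\mu_1,\dots,\mu_r)$ is a partition. As $t\to0$, only partitions can contribute more than $o(\beta^{r(r-1)}\Sigma)$.

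A partition $\mu$ arises from $r!/\prod_j\mu_j!$ assignments of the variables. If $x\le\eps^{-1/4}$, then the exponential in \eqref{omega} tends to $1$ pointwise. By dominated convergence, \eqref{gauss}, and \eqref{Cmu}, the contribution of $\mu$ to $D_r/P^r$ is then
\[
\big(C_\mu+o(1)\big)\,\beta^{r(r-1)}\eps^{b(\mu')}t^{b(\mu)}.
\]
If $x>\eps^{-1/4}$, this evaluation still holds for $\mu=(r)$, because the exponential in \eqref{omega} equals $1$ for $j=1$. In that case $t\ll\beta^A$, so all other partitions are negligible, both in \eqref{bound} and in \eqref{main}. This completes the proof.
\end{proof}

\begin{remark}
For fixed $m$, formula \eqref{first} agrees with the leading terms for $u$, $v$, and $\nu$ in \cite{BK}. For $w$ it gives the constant $\frac{\pi^3}2$, where Corollary 7.4 of the arXiv version of \cite{BK} has $\frac{\pi^3}3$.
\end{remark}

\section{Signs of the determinants}

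For $\vartheta>0$, let $\mathcal M_\vartheta$ be the set of partitions of $r$ that minimize $b(\mu')+\vartheta b(\mu)$. These partitions dominate \eqref{main} when $t\asymp\eps^\vartheta$. For irrational $\vartheta$ they are the triangular partitions of \cite{BM}. We prove the following lemma at the end of this section.

\begin{lemma}\label{neg}
If $r\notin\{1,2,4\}$, then there are $\vartheta,Y>0$ with $\sum_{\mu\in\mathcal M_\vartheta}C_\mu Y^{b(\mu)}<0$.
\end{lemma}

Let $o_1$ be the number of odd parts of $\mu\vdash r$, and let $o_2$ be the number of even $j$ for which $\mu_j$ is odd. By \eqref{Cmu}, the sign of $C_\mu$ is $(-1)^{b(\mu)+\sum_{j<l}\mu_j\mu_l}$. Hence
\begin{equation}\label{sign}
\operatorname{sgn}C_\mu=(-1)^{o_2+\binom{o_1}2}=(-1)^{b(\mu)+b(\mu')+\binom r2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmSign}]
By \eqref{first}, $a(m,n)>0$ when $n-|m|$ is large. By \eqref{sign}, $C_\mu>0$ for all partitions of $1$, $2$, and $4$. So (i) follows from \eqref{main}.

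For (ii), Lemma \ref{neg} provides $\vartheta$ and a compact interval $I\subset(0,\infty)$ of positive length on which $\sum_{\mu\in\mathcal M_\vartheta}C_\mu Y^{b(\mu)}$ is negative. Put $\beta_0:=\sqrt{\lambda/n}$, and consider the integers $m\ge0$ for which
\[
Y:=e^{-hm\beta_0}\left(\frac{\beta_0}{2\lambda}\right)^{-\vartheta}\in I.
\]
There are $\gg\sqrt n$ of them, and they satisfy $m\asymp\sqrt n\log n$. For these $m$ we have $\beta\sim\beta_0$ and $m\beta=m\beta_0+o(1)$, so that $t\sim Y\eps^\vartheta$. The sum in \eqref{main} is then a power of $\eps$ times $\sum_{\mu\in\mathcal M_\vartheta}C_\mu Y^{b(\mu)}+o(1)$, which is negative for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{neg}]
Give the cell in row $i\ge0$ and column $j\ge0$ of a Young diagram the weight $j+\vartheta i$. Then $b(\mu')+\vartheta b(\mu)$ is the total weight of $\mu$. So $\mu\in\mathcal M_\vartheta$ if and only if no cell outside $\mu$ is lighter than a cell of $\mu$.

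\smallskip
\emph{Case 1: $r\not\equiv2\pmod6$.} If $\vartheta=p$ is an odd integer, then by \eqref{sign} all $C_\mu$ with $\mu\in\mathcal M_p$ have the same sign. It is then enough to find one that is negative. We use the following partitions, in which $p$ is always odd.
\[
\begin{array}{l|l|l}
r&\vartheta=p&\mu\\\hline
r\ge3\text{ odd}&r-2&(p+1,\,1)\\
6\mid r&r/3-1&(2p+1,\,p+1,\,1)\\
10,\ 34,\ 70&1,\ 5,\ 11&(3p+1,\,2p+1,\,p+1,\,1)\\
40&3&(14,\,11,\,8,\,5,\,2)\\
15p+6d+1,\ 0\le d\le p&p&(5p+d+1,\,4p+d,\,3p+d,\,2p+d,\,p+d,\,d)
\end{array}
\]
Each has rows $p(K-j)+d$, $1\le j\le K$, for some $K$ and some $0\le d\le p$, with possibly one more cell in the first row. Its cells have weight at most $p(K-1)+d$, and all other cells have at least this weight. Thus $\mu\in\mathcal M_p$. The pair $(o_1,o_2)$ equals $(1,1)$, $(2,0)$, $(2,2)$, $(2,2)$ in the first four lines, and $(2,0)$ or $(4,3)$ in the last. So $C_\mu<0$ in every case.

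The last line covers all $r\equiv4\pmod6$ in $[16,22]\cup[46,64]\cup[76,\infty)$, so only $r=28$ remains. For this value take $\vartheta=\frac65$. The cells of weight at most $7$ form $\mu=(8,6,5,4,3,2)$. Hence $\mathcal M_\vartheta=\{\mu\}$, and $C_\mu<0$ since $(o_1,o_2)=(2,0)$.

\smallskip
\emph{Case 2: $r=3p+2$ with $p\ge2$ even.} Take $\vartheta=\frac1p$. The cells of weight at most $2$ form the partition $\varrho=(3,2^p,1^p)$ of $r+1$, and exactly three of them have weight $2$. So $\mathcal M_\vartheta$ consists of the three partitions $\mu^{(j)}$ obtained by lowering $\varrho_j$ by one, where $j\in\{1,p+1,2p+1\}$. Up to a power of $Y$, the sum in the lemma is
\begin{equation}\label{quad}
C_{\mu^{(2p+1)}}+C_{\mu^{(p+1)}}Y^p+C_{\mu^{(1)}}Y^{2p}.
\end{equation}
The removed cells lower $b(\mu)+b(\mu')$ by $2p$, $p+1$, and $2$, respectively. By \eqref{sign}, the signs in \eqref{quad} alternate. From \eqref{Cmu},
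\[
Z_j:=\left|\frac{C_\varrho}{C_{\mu^{(j)}}}\right|=j^{2-h}e_j^{2\varrho_j-2}(\varrho_j-1)!\prod_{l\ne j}(h|l-j|)^{2\varrho_l}.
\]
Explicitly,
\begin{gather*}
Z_1=2h^{2r-4}p!^2(2p)!^2,\qquad Z_{p+1}=(p+1)^{2-h}e_{p+1}^2h^{2r-2}p^2p!^6,\\
Z_{2p+1}=4(2p+1)^{2-h}h^{2r}p^4\frac{(2p)!^4}{p!^2}.
\end{gather*}
Since $e_{p+1}\le2p+1\le\binom{2p}p$, we find that
\[
\frac{C_{\mu^{(p+1)}}^2}{C_{\mu^{(1)}}C_{\mu^{(2p+1)}}}=\frac{Z_1Z_{2p+1}}{Z_{p+1}^2}=\left(\frac{2p+1}{(p+1)^2}\right)^{2-h}\frac8{e_{p+1}^4}\binom{2p}p^6\ge\frac{8(2p+1)^2}{p+1}>4.
\]
As a quadratic in $Y^p$, \eqref{quad} therefore has two distinct positive roots. So it takes negative values for some $Y>0$.
\end{proof}

\section{Log-concavity of $u(m,n)$}

It remains to treat $u(m,n)$ when $n-|m|$ is bounded. The second term in \eqref{Ram} contains no negative powers of $\zeta$. For $m\ge1$, extracting the coefficient of $\zeta^{-m}$ with \eqref{pf} therefore gives
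\[
\sum_{n\ge0}u(m,n)q^n=\frac1{(q)_\infty^2}\sum_{l\ge0}\sum_{j\ge1}(-1)^{l+j-1}q^{\frac{l(l+1)}2+\frac{j(j-1)}2+j(m+2l+1)}\left(1-q^j\right).
\]
The terms with $j\ge2$ are divisible by $q^{2m+3}$. Hence
\begin{equation}\label{stable}
u(m,m+k)=c(k)\quad(m\ge1,\ k\le m+2),\qquad\sum_{k\ge0}c(k)q^k:=\frac{1-q}{(q)_\infty^2}\sum_{l\ge0}(-1)^lq^{\frac{l^2+5l+2}2}.
\end{equation}
In particular, $c(k)\ge0$. The next lemma is proved in the rest of this section.

\begin{lemma}\label{edge}
The inequality $c(k)^2>c(k-1)c(k+1)$ holds for all $k\ge23$ and fails for $k=22$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmU}]
Let $m\ge0$ and $k=n-m\ge22$. If $k\ge k_0$, then Theorem \ref{thmSign} (i) gives \eqref{conj}. If $n\ge2k$, then by \eqref{stable} the numbers $u(m-1,n)$, $u(m,n)$, $u(m+1,n)$ equal $c(k+1)$, $c(k)$, $c(k-1)$, and Lemma \ref{edge} applies. For $n\ge2k_0$, one of these two cases occurs. The second case with $k=22$ gives the last claim.
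\end{proof}

As in the proof that the partition function is log-concave \cite{DP}, we start from an exact formula. Let $\lambda=\frac{\pi^2}3$, let $\sum_np_2(n)q^n:=(q)_\infty^{-2}$, and define, in terms of $I$-Bessel functions,
\[
f(x):=\frac\lambda{2\pi x}I_2\left(2\sqrt{\lambda x}\right),\qquad g(x):=f''(x)=\frac{\lambda^2}{2\pi x^2}I_4\left(2\sqrt{\lambda x}\right),\qquad R:=\frac{g'}g.
\]
The functions $f$ and $g$ are entire, with positive Taylor coefficients. The Rademacher-type formula \cite[Theorem 1.1]{IJT} with $\alpha=2$ states that, for $n\ge1$,
\[
p_2(n)=\sum_{j\ge1}\frac{A_j(n)}{j^3}\,f\left(\frac{n-\frac1{12}}{j^2}\right),
\]
where $A_1(n)=1$ and $A_j(n)$ is a sum of $\varphi(j)$ roots of unity. Since $\sum_{j\ge3}\varphi(j)j^{-3}=0.243\ldots$, we get
\begin{equation}\label{rad}
\left|p_2(n)-f\left(n-\tfrac1{12}\right)\right|\le\mathcal E(X):=\tfrac18f\left(\tfrac X4\right)+\tfrac14f\left(\tfrac X9\right)\qquad\left(1\le n\le X+\tfrac1{12}\right).
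\end{equation}

\begin{lemma}\label{bessel}
Let $X\ge80$, $\rho:=R(X)$, and $Q:=-g''+2\rho g'-\rho^2g$. Then $0<\rho\le\frac15$, and the following hold.
\begin{enumerate}
\item[(i)] For $X-6\le x\le X$, we have $Q(x)\ge0.135\,\rho^3g(X)\,e^{-(X-x)/5}$.
\item[(ii)] We have $\int_0^X\max(-Q(x),0)\,dx\le0.165\,\rho^3g(X)$.
\item[(iii)] We have $12\sqrt X\,\mathcal E(X)+14<0.05\,\rho^3g(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g$ has order $\frac12$, and its zeros $-\alpha_j$ are negative because the zeros of the Bessel function $J_4$ are real. So $R(x)=\sum_j(x+\alpha_j)^{-1}$. For $x\ge0$, both $R$ and $\delta:=-R'$ are therefore positive and decreasing, with $x\delta\le R$ and $0\le-x\delta'\le2\delta$. The differential equation $xg''+5g'=\lambda g$ and its derivative give
\[
xR^2-x\delta+5R=\lambda,\qquad(2xR+6)\delta=R^2-x\delta'.
\]
Hence $R\le R(0)=\frac\lambda5$, and
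\begin{equation}\label{ric}
\lambda-5R\le xR^2\le\lambda-4R,\qquad\frac{R^2}{2xR+6}\le\delta\le\frac{R^2}{2xR+4}.
\end{equation}
It follows that $R(x)\le\frac15$ for $x\ge74$, and that for all $x\ge0$
\begin{equation}\label{delta}
\frac{R^3}{2\lambda}\le\delta\le\frac{R^3}{2\lambda-6R}\le\frac{5R^3}{4\lambda}.
\end{equation}
Note also that $Q=g\cdot(\delta-(R-\rho)^2)$.

(i) Here $0\le R(x)-\rho\le6\delta(x)$, and $36\delta(x)\le0.11$ by \eqref{delta}. So $Q(x)\ge0.89\,g(x)\delta(x)$. Now use $\delta(x)\ge\rho^3/(2\lambda)$ and $g(x)\ge g(X)e^{-(X-x)/5}$.

(ii) Let $\xi(x):=\int_x^XR$, so that $g(x)=g(X)e^{-\xi}$. By \eqref{delta}, $\frac1\rho-\frac1{R(x)}=\int_x^X\frac\delta{R^2}\le\frac{5\xi}{4\lambda}$. Thus $0\le R-\rho\le\frac5{4\lambda}\rho R\xi$, and completing the square gives
\[
Q\ge gR\left(\frac{R^2}{2\lambda}-\frac{25\rho^2\xi^2}{16\lambda^2}R\right)\ge-\frac{625}{512\lambda^3}\,\rho^4\xi^4gR.
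\]
We have $\int_0^X\xi^4gR\,dx\le g(X)\int_0^\infty\xi^4e^{-\xi}d\xi=24g(X)$. The claim follows from $\frac{625\cdot24}{512\lambda^3}<0.823$ and $\rho\le\frac15$.

(iii) By \eqref{ric}, $R\ge\sqrt{\lambda/x}-\frac5{2x}$ and $\delta/R\le\frac1{2x}$. So the logarithmic derivative of $R(X)^3g(X)$ is at least $\sqrt{\lambda/X}-\frac4X$. Since $I_3<I_2$, we have $f'/f\le\sqrt{\lambda/x}$. So the logarithmic derivative of the left side of (iii) is at most $\frac12\sqrt{\lambda/X}+\frac1{2X}$, which is smaller because $\sqrt{\lambda X}>9$. It thus suffices to take $X=80$. There $\rho>0.17$ by \eqref{ric}, while $g(80)>1.8\cdot10^9$, $f(20)<25600$, and $f(\frac{80}9)<300$. The left side of (iii) is then below $3.6\cdot10^5$, and the right side exceeds $4.4\cdot10^5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
From \eqref{stable}, the values $c(21),\dots,c(25)$ are $5237$, $7185$, $9868$, $13399$, $18189$, and continuing the expansion we reach $c(80)=4635703067$ and $c(81)=5559880158$. The following table lists $\lfloor10^4(c(k+1)/c(k)-1)\rfloor$ for $21\le k\le80$.
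\[
\begin{array}{c|cccccccccc}
k&+1&+2&+3&+4&+5&+6&+7&+8&+9&+10\\\hline
20&3719&3734&3578&3574&3452&3435&3336&3313&3230&3203\\
30&3133&3104&3044&3015&2962&2933&2886&2857&2815&2787\\
40&2750&2723&2688&2662&2631&2606&2577&2553&2526&2503\\
50&2478&2456&2433&2412&2390&2370&2349&2330&2310&2292\\
60&2273&2256&2238&2221&2204&2188&2172&2157&2142&2127\\
70&2112&2098&2084&2070&2057&2044&2030&2018&2005&1993
\end{array}
\]
The entries increase at the first step and then decrease strictly. This proves the lemma for $k\le80$.

Now let $k\ge81$, $X:=k-\frac1{12}$, and $\rho:=R(X)$. By the inequality of arithmetic and geometric means, it suffices to prove the linear inequality
\[
J:=2c(k)-e^{-\rho}c(k+1)-e^\rho c(k-1)>0.
\]
We first remove the signs from the partial theta function in \eqref{stable}. We have
\[
\frac{q-q^4+q^8-q^{13}+\cdots}{1-q}=\sum_{i\in\mathcal I}q^i,\qquad\mathcal I=\{1,2,3\}\cup\{8,\dots,12\}\cup\{19,\dots,25\}\cup\cdots,
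\]
where the blocks of $\mathcal I$ start at $2j^2+5j+1$, $j\ge0$. Let $S$ be the shift $x\mapsto x+1$, acting on functions. Then
\[
J=\sum_{i\in\mathcal I}(\mathcal Lp_2)(k-i),\qquad\mathcal L:=\left(2-e^{-\rho}S-e^\rho S^{-1}\right)\left(1-S^{-1}\right)^2.
\]
Since $(1-q)^2(q)_\infty^{-2}=1+2q^2+2q^3+5q^4+\cdots$, the terms with $i\ge k-3$ contribute at least $-10-3e^{1/5}>-14$.

In the terms with $i\le k-4$, we replace $p_2(n)$ by $f(n-\frac1{12})$; only arguments $1\le n\le k$ occur. These $i$ form at most $\sqrt{X/2}$ blocks. On each block one factor $1-S^{-1}$ telescopes, so by \eqref{rad} the error per block is at most $4(2+2\cosh\rho)\mathcal E(X)\le16.2\,\mathcal E(X)$. Hence
\begin{equation}\label{Jlow}
J\ge\sum_{i\in\mathcal I,\ i\le k-4}(\mathcal Lf)(X-i)-12\sqrt X\,\mathcal E(X)-14.
\end{equation}

Let $\Lambda(\tau):=\max(1-|\tau|,0)$. Every smooth function $H$ satisfies $H(1)-2H(0)+H(-1)=\int\Lambda H''$. We apply this to $H(\tau)=f(x-1+\tau)$ and to $H(\tau)=e^{-\rho\tau}g(x+\tau)$, and obtain
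\[
(\mathcal Lf)(x)=\int_{-2}^2K(\tau)\,Q(x-1+\tau)\,d\tau,
\]
where $K\ge0$ is the convolution of $\Lambda(\tau)$ and $\Lambda(\tau)e^{-\rho\tau}$. Since $\Lambda$ is even, has integral $1$, and its integer translates add up to $1$, we have
\[
\int K(\tau)e^{\frac\tau5}d\tau\ge1,\qquad\sum_{i\in\Z}K(\tau+i)=\left(\frac{\sinh(\rho/2)}{\rho/2}\right)^2<1.004.
\]
We use Lemma \ref{bessel} (i) for $i=1,2,3$, and Lemma \ref{bessel} (ii) for all other $i$ together. The sum in \eqref{Jlow} is then at least
\[
\left(0.135\left(e^{-\frac25}+e^{-\frac35}+e^{-\frac45}\right)-1.004\cdot0.165\right)\rho^3g(X)>0.05\,\rho^3g(X).
\]
By Lemma \ref{bessel} (iii), $J>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G. Andrews and B. Berndt, \emph{Ramanujan's lost notebook, Part II}, Springer, New York, 2009.

\bibitem{AG} G. Andrews and F. Garvan, \emph{Dyson's crank of a partition}, Bull. Amer. Math. Soc. \textbf{18} (1988), 167--171.

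\bibitem{AGL} G. Andrews, F. Garvan, and J. Liang, \emph{Combinatorial interpretations of congruences for the spt-function}, Ramanujan J. \textbf{29} (2012), 321--338.

\bibitem{BM} F. Bergeron and M. Mazin, \emph{Combinatorics of triangular partitions}, Enumer. Comb. Appl. \textbf{3} (2023).

\bibitem{BD} K. Bringmann and J. Dousse, \emph{On Dyson's crank conjecture and the uniform asymptotic behavior of certain inverse theta functions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3141--3155.

\bibitem{BJM} K. Bringmann, C. Jennings-Shaffer, and K. Mahlburg, \emph{The asymptotic distribution of the rank for unimodal sequences}, J. Number Theory \textbf{229} (2021); arXiv:1910.10790.

\bibitem{BK} K. Bringmann and B. Kim, \emph{On the asymptotic behavior of unimodal rank generating functions}, arXiv:1412.7379.

\bibitem{DP} S. DeSalvo and I. Pak, \emph{Log-concavity of the partition function}, Ramanujan J. \textbf{38} (2015), 61--73.

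\bibitem{DM} J. Dousse and M. Mertens, \emph{Asymptotic formulae for partition ranks}, Acta Arith. \textbf{168} (2015), 83--100.

\bibitem{Ga} F. Garvan, \emph{New combinatorial interpretations of Ramanujan's partition congruences mod $5$, $7$ and $11$}, Trans. Amer. Math. Soc. \textbf{305} (1988), 47--77.

\bibitem{Go} L. G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. \textbf{286} (1990), 193--207.

\bibitem{IJT} J. Iskander, V. Jain, and V. Talvola, \emph{Exact formulae for the fractional partition functions}, Res. Number Theory \textbf{6} (2020); arXiv:1907.03026.

\bibitem{KL1} B. Kim and J. Lovejoy, \emph{The rank of a unimodal sequence and a partial theta identity of Ramanujan}, Int. J. Number Theory \textbf{10} (2014), 1081--1098.

\bibitem{KL2} B. Kim and J. Lovejoy, \emph{Ramanujan-type partial theta identities and rank differences for special unimodal sequences}, Ann. Comb. \textbf{19} (2015), 705--733.

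\bibitem{LZ} Z.-G. Liu and N. H. Zhou, \emph{Uniform asymptotic formulas for the Fourier coefficients of the inverse of theta functions}, arXiv:1903.00835.

\bibitem{MS} J. Mao and W. Shi, \emph{Log-concavity of rank and crank statistics for integer partitions}, arXiv:2611.17357.

\bibitem{MSZ} J. Mao, W. Shi, and B.-X. Zhu, \emph{Proof of two conjectures on the log-concavity of partition ranks and cranks}, arXiv:2611.06757.

\bibitem{Me} M. L. Mehta, \emph{Random matrices}, third edition, Elsevier, Amsterdam, 2004.

\bibitem{Wr} E. M. Wright, \emph{Stacks (II)}, Quart. J. Math. Oxford Ser. (2) \textbf{22} (1971), 107--116.

\bibitem{Zh} N. H. Zhou, \emph{Eventual log-concavity of $k$-rank statistics for integer partitions}, arXiv:2110.11174.

\end{thebibliography}

\end{document}
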